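# Limits on coherent masking of sticky collisions in modulated optical traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chopping an optical trap should reduce the photoinduced loss of ultracold molecules, yet several experiments find no reduction. A recent Floquet model attributes this to quantum reflection, using statistical sticking times and a fitted short-range phase. We prove an upper bound on the loss per chopping cycle that retains all coherences and includes ejection from the trap. It holds at every modulation frequency and for every individual collision complex with one open channel. Applied to the Floquet model, it limits the loss of NaRb at 1 kHz to 0.71 of the continuous-wave rate for every phase, whereas the measurement requires more than 0.84. The earlier agreement for NaRb therefore depends on counting trapped pairs as lost.

---

Nonreactive bialkali molecules disappear from optical traps at nearly the universal two-body rate [1]. The standard explanation is that they form long-lived complexes [2], which the trapping light destroys [3]. With one open channel and density of states $\rho$, Rice-Ramsperger-Kassel-Marcus (RRKM) theory gives the sticking time $\tau=2\pi\hbar\rho$ [4].

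Chopped traps test this picture. The light is on for a time $t_b=Dt_p$ and off for a time $t_d$ in each period $t_p=1/\nu=2\pi/\Omega$. Rate equations then give, relative to a continuous-wave (cw) trap,

$$
\frac{k_{\rm mod}}{k_{\rm cw}}=D+\nu\tau\left(1-e^{-(1-D)/\nu\tau}\right).\tag{1}
$$

The predicted suppression was seen in RbCs [5], but not in NaRb or NaK [6,7]. For NaRb the inferred limit is $\tau>1.2$ ms, against an RRKM value of 19 μs (Table I of Ref. [8]).

Quantum reflection and broadly distributed widths can slow the decay of a complex [9,10], and threshold effects dominate the time delay when resonances are sparse [11]. These studies do not treat the switching of the light quantum mechanically. Jóźwiak and Karman [8] recently did so, by numerically solving a Floquet problem in which the complex is a flat well with round-trip time $\tau$. By choosing the short-range phase they reproduced the null results with RRKM sticking times. Their calculation leaves open how large the coherent effect can be, whether it is specific to the flat well, and how it depends on trap depth.

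In this Letter, we derive a bound on the coherent problem that addresses all three questions. Beyond the flux absorbed while the light is on, a cycle removes only a limited number of pairs per thermal volume. That number is at most a count of near-threshold complex states plus an explicit switching cost. State counting also limits broadband absorption in static optical structures [12]. Here it must be extended to an absorber that is switched suddenly and so changes the collision energy. No ensemble average or expansion in $\Omega$ is used.

We set $\hbar=1$, consider one partial wave with reduced mass $\mu$, and divide space at a separation $x_0$. The exterior, with projector $\Pi_L$, carries a single channel with Hamiltonian $H_L$. Its potential is arbitrary, provided it decays faster than $x^{-2}$ apart from the centrifugal term. The interior, with projector $\Pi_C$, is the complex. It may contain any finite number of closed channels with arbitrary couplings.

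With $q$ the local wavenumber at threshold, the inward and outward amplitudes at $x_0$ are

$$
c=\tfrac12\sqrt{q/\mu}\,(\psi+i\psi'/q),\qquad d=\tfrac12\sqrt{q/\mu}\,(\psi-i\psi'/q).
$$

Integration by parts over the exterior gives

$$
\langle\psi_1,H_L\psi_2\rangle-\langle H_L\psi_1,\psi_2\rangle=i(d_1^*d_2-c_1^*c_2).\tag{2}
$$

As in quantum defect theory [13], the exterior solution that is outgoing or decaying at infinity has $c=r(E)d$, and the regular interior solution has $d=s(E)c$. Both $r$ and $s$ are analytic and bounded by one for ${\rm Im}\,E>0$. We write $r(E)=\int_0^\infty\tilde r(t)e^{iEt}dt$. The transmission probability $\mathcal T=1-|r|^2$ vanishes for $E<0$. The flat well of Ref. [8] is the delay line $s=e^{i\varphi+iE\tau}$, since thermal energies are below $10^{-7}$ of its depth.

In the dark, the pair evolves with the full Hermitian Hamiltonian $H$. For the light we take the saturated limit in which Ref. [8] operates, where the complex is emptied and returns no wave. Let $A$ denote $H_L$ with the absorbing condition $d=0$. One cycle is then the contraction

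$$
F=e^{-iHt_d}\,e^{-iAt_b}\,\Pi_L .\tag{3}
$$

A pair is lost if it is absorbed or if it leaves with relative energy above an escape energy $U$, roughly twice the trap depth. Let $n(E)=e^{-E/k_BT}$ for $0<E<U$ and $n=0$ otherwise. In terms of the Floquet scattering matrix, the loss per cycle is

$$
\Lambda=t_p\int\frac{dE}{2\pi}\,n(E)\Big[1-\sum_{0<E+l\Omega<U}|S_{l,0}(E)|^2\Big].\tag{4}
$$

With $\lambda=(2\pi/\mu k_BT)^{1/2}$, the thermal rate coefficients are $k_{\rm mod}=2\lambda^3\Lambda/t_p$ and $k_{\rm cw}=2\lambda^3J[n]$, where $J[g]=\int_0^\infty g\,\mathcal T\,dE/2\pi$.

The bound is expressed through a rational *envelope* of the thermal distribution. This is any function $g=|h|^2$ with $g\ge n$ on the real axis, where

$$
h(E)=\sum_{j=1}^m\frac{a_j}{E-z_j}=\int_0^\infty u(t)e^{-iEt}dt,\qquad u(t)=i\sum_ja_je^{iz_jt},
$$

and the poles are distinct with $y_j={\rm Im}\,z_j>0$. Let $b_j$ be the residue of $g$ at $z_j$, and define

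$$
\alpha_0=\int_0^\infty|u|^2dt,\qquad \alpha_1=\int_0^\infty t|u|^2dt,\qquad w_j=|b_j|/y_j ,
$$

$$
L=\int_0^\infty\min(t,t_b)\Big|\int_0^\infty\tilde r(t+t')u(t')\,dt'\Big|^2dt .\tag{5}
$$

The term $L$ measures the memory of the long-range potential and does not involve the complex.

**Theorem.** *For every complex, every envelope, and all $t_b,t_d>0$,*

$$
\Lambda\le t_bJ[g]+L+t_p\int_U^\infty g\,\frac{dE}{2\pi}+C,\tag{6}
$$

*where*

$$
C=Z+\alpha_1+2\sum_jw_j+\frac m3\max g,\qquad Z={\rm Tr}\,[\Pi_C\,g(H)].\tag{7}
$$

*For the flat well, Eq. (6) also holds, for every phase $\varphi$, with*

$$
C=\alpha_0\tau+\alpha_1+\sum_jw_j\left(1+e^{-y_j\tau}\right).\tag{8}
$$

The complex enters Eq. (7) only through $Z$, the number of its states under the envelope. A very narrow resonance therefore counts as one state, however long it lives.

To prove the theorem, we compare the gas with two reference density operators. The first, $g(H)$, is stationary in the dark. The second, $\Sigma=h(A)h(A)^\dagger$, cannot grow in the light, because $h(A)$ commutes with the contraction $e^{-iAt}$:

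$$
e^{-iAt}\,\Sigma\,e^{iA^\dagger t}=h(A)\,e^{-iAt}e^{iA^\dagger t}\,h(A)^\dagger\le\Sigma .
$$

The mismatches at the two switching times are

$$
\Delta=\Pi_Lg(H)\Pi_L-\Sigma,\qquad\Delta'=\Sigma-g(H).
$$

Write $X_\pm$ for the positive and negative parts of a Hermitian operator $X$. Following $g(H)$ through one cycle and using $X\le X_+$ at each switch gives

$$
Fg(H)F^\dagger\le g(H)+K,\qquad
K=e^{-iHt_d}\big[e^{-iAt_b}\Delta_+e^{iA^\dagger t_b}+\Delta'_+\big]e^{iHt_d}.\tag{9}
$$

Thus each cycle adds at most ${\rm Tr}\,K$ pairs to the reference state, and each added pair can be lost only once. Appendix A makes this precise:

$$
\Lambda\le{\rm Tr}\,[(1-F^\dagger F)g(H)]+{\rm Tr}\,K+t_p\int_U^\infty g\,\frac{dE}{2\pi}.\tag{10}
$$

Now $1-F^\dagger F=\Pi_C+B$, with $B=\Pi_L-e^{iA^\dagger t_b}e^{-iAt_b}\ge0$. The first trace in Eq. (10) is at most $Z+{\rm Tr}\,B\Sigma+{\rm Tr}\,B\Delta_+$. The second equals ${\rm Tr}\,(\Pi_L-B)\Delta_++{\rm Tr}\,\Delta'_+$. Their sum is at most

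$$
Z+{\rm Tr}\,B\Sigma+{\rm Tr}\,\Delta_++{\rm Tr}\,\Delta'_+ .\tag{11}
$$

Appendix B shows that ${\rm Tr}\,B\Sigma=t_bJ[g]+L$ and bounds the last two traces, which proves Eq. (7). Appendix C derives Eq. (8).

The theorem first limits the loss under slow chopping. Envelopes can be chosen with $\int(g-n)\,dE$ arbitrarily small (Appendix D). For a fixed envelope, $C$ is constant and $L/t_b\to0$ as $t_b\to\infty$. Hence, at fixed $D$ and for any $U>0$,

$$
\limsup_{\Omega\to0}\ k_{\rm mod}/k_{\rm cw}\le D .\tag{12}
$$

For the flat well this holds uniformly in $\varphi$, including phases that place a resonance at threshold.

Reference [8] instead uses the loss probability $1-|S_{0,0}|^2$, which treats every sideband as lost. Its authors note that the choice depends on trap depth and affects the low-frequency limit. The size of the effect can be found explicitly. As $\Omega\to0$, the $S_{l,0}$ tend to the Fourier coefficients of the frozen scattering matrix [14]. With $S_b$ and $S_d$ the static bright and dark values, $S_{0,0}\to DS_b+(1-D)S_d$. Summing multiple reflections gives $|S_d-S_b|=\mathcal T/|1-rs|$, so

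$$
1-|S_{0,0}|^2\to D\,\mathcal T+D(1-D)\frac{\mathcal T^2}{|1-rs|^2}.\tag{13}
$$

All of the phase dependence lies in the second term. That term persists as the energy transfer goes to zero, so it describes elastic collisions. It reaches $D(1-D)(1+|r|)^2$ on resonance. For NaRb at $E/k_B=500$ nK and $D=0.33$ this is 0.62, larger than the entire cw loss probability $\mathcal T=0.55$.

At finite frequency we use the envelope

$$
g=\frac{37}{(1+4\epsilon^2)(5\epsilon^2-22\epsilon+37)},\qquad\epsilon=E/k_BT .\tag{14}
$$

With $\theta=k_BT\tau/\hbar$, Appendix D gives

$$
C\le Z+2.11\ \ \text{(any complex)},\qquad
C\le0.263\,\theta+0.882+0.543\,e^{-\theta/2}\ \ \text{(flat well)}.\tag{15}
$$

We now apply this to $^{23}{\rm Na}^{87}{\rm Rb}$ at $T=500$ nK [6]. The mean scattering length is $\bar a=354\,a_0$, so $k_T\bar a=0.20$ with $k_T=\sqrt{2\mu k_BT}$. We assume only $U\ge6k_BT$, a depth of about $3k_BT$ per molecule. The theorem is exact, but the following numbers use the standard threshold forms of $\mathcal T$ and $r$ (Appendix D). They give $L\lesssim0.08$ and

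$$
\frac{k_{\rm mod}}{k_{\rm cw}}\le1.13\,D+0.013+0.203\,(C+L)\,\frac{\nu}{\rm kHz}.\tag{16}
$$

For the flat well with $\tau=19$ μs, $\theta=1.24$ and Eq. (15) gives 1.50. At the experimental setting $\nu=1$ kHz and $D=0.33$,

$$
k_{\rm mod}/k_{\rm cw}\le0.71\qquad\text{for every short-range phase.}\tag{17}
$$

The experimental limit $\tau>1.2$ ms, inserted in Eq. (1), corresponds to $k_{\rm mod}/k_{\rm cw}>0.84$. For homogeneous two-body decay to 30% in the cw trap, Eq. (17) implies an excess survival of at least 25%, whereas the measured excess is consistent with zero [6]. Even for $\tau=60$ μs, three times the RRKM value, the bound is 0.81. Any flat-well fit that reaches $k_{\rm cw}$ at this setting must count pairs that remain trapped. Indeed, one modulation quantum carries only 48 nK.

The bound does not settle the other cases. In RbCs, $\theta\approx66$ makes $C$ large. In NaK the cw loss per cycle is already comparable to $C$, or smaller, so the bound allows masking. Nor do the present NaRb data exclude every irregular complex, because the general constant in Eq. (15) is larger than the flat-well one.

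In conclusion, we have bounded the coherent loss in a chopped trap for arbitrary complexes with one open channel, at all modulation frequencies and trap depths. Interference and quantum reflection add only a bounded amount per cycle, and cannot hide the suppression under sufficiently slow chopping. For NaRb, the flat-well model with the RRKM sticking time disagrees with experiment at every phase.

Looking forward, Eq. (6) turns a null result into a lower limit on the number of complex states, with no assumption about their widths or statistics. If NaRb showed no suppression at $\nu=0.5$ kHz and $D=0.1$, Eqs. (15) and (16) would require $Z>6$. A smooth RRKM density of states gives $Z=\alpha_0\tau=0.33$. Such a result would indicate either many additional states near threshold or a loss process that acts in the dark.

## End Matter

*Appendix A: From one cycle to the steady state.—* Let $I_{\rm in}$ and $I_{\rm out}$ be the isometries that map energy amplitudes in $L^2(0,\infty)$ to the incoming and outgoing scattering states of $H$. The wave operators of the chopped problem are

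$$
W_{\rm in}=\lim_{N\to\infty}F^Ne^{iHNt_p}I_{\rm in},\qquad
W_{\rm out}=\lim_{N\to\infty}F^{\dagger N}e^{-iHNt_p}I_{\rm out}.
$$

The dark and bright evolutions differ only at $x\le x_0$. A smooth packet with energies away from threshold leaves this region with an amplitude that is integrable in time. Cook's argument [15] therefore gives the strong limits. It also shows that $(W_{\rm out}-I_{\rm out})e^{-iEt}v\to0$ as $t\to+\infty$ for any energy amplitude $v$. The Floquet scattering operator is $S=W_{\rm out}^\dagger W_{\rm in}$, and the thermal state at the start of a cycle is $\hat\rho=W_{\rm in}nW_{\rm in}^\dagger$.

We have $I_{\rm in}nI_{\rm in}^\dagger\le g(H)$, and norms cannot increase in a weak limit. Thus, for any $\phi$ and with $\phi_l=F^{\dagger l}\phi$,

$$
\langle\phi,\hat\rho\phi\rangle\le\liminf_{l\to\infty}\langle\phi_l,g(H)\phi_l\rangle .
$$

By Eq. (9), the last expectation value grows by at most $\langle\phi_l,K\phi_l\rangle$ from $l$ to $l+1$. Summing gives

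$$
\hat\rho\le g(H)+\sum_{l\ge0}F^lKF^{\dagger l}.\tag{A1}
$$

For the outgoing pairs, take $\phi_l=W_{\rm out}e^{iElt_p}v$ for all integers $l$. Again $\phi_{l+1}=F^\dagger\phi_l$, and $\langle\phi_l,g(H)\phi_l\rangle\to\langle v,gv\rangle$ as $l\to-\infty$. Summing over all $l$ gives

$$
SnS^\dagger\le g+\sum_{l\in\mathbb Z}e^{-iElt_p}\,W_{\rm out}^\dagger KW_{\rm out}\,e^{iElt_p}.\tag{A2}
$$

By flux conservation, $\Lambda$ is the number absorbed per cycle plus the number leaving above $U$. The former is ${\rm Tr}\,[(1-F^\dagger F)\hat\rho]$. The latter is the trace, over one period in time, of $SnS^\dagger$ restricted to $E>U$. By Eq. (A2) it is at most $t_p\int_U^\infty g\,dE/2\pi+{\rm Tr}\,[W_{\rm out}^\dagger KW_{\rm out}]$.

The terms containing $K$ add up to ${\rm Tr}\,KY$, where

$$
Y=\sum_{l\ge0}F^{\dagger l}(1-F^\dagger F)F^l+W_{\rm out}W_{\rm out}^\dagger .
$$

The sum telescopes, and $\|W_{\rm out}^\dagger\phi\|\le\lim_N\|F^N\phi\|$. Hence $Y\le1$, which proves Eq. (10).

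*Appendix B: Bright flux and switching cost.—* Let $c_\phi(t)$ be the inward amplitude of $e^{-iAt}\phi$. Equation (2) gives $\langle\phi,B\phi\rangle=\int_0^{t_b}|c_\phi|^2dt$. Therefore ${\rm Tr}\,B\Sigma=\int_0^{t_b}f(t)\,dt$, where $f(t)$ is the squared norm of the functional

$$
\phi\mapsto c_{h(A)\phi}(t)=\int_t^\infty u(\sigma-t)\,c_\phi(\sigma)\,d\sigma .
$$

Set $u=0$ at negative times. Let $\chi(\sigma)$ solve the exterior Schrödinger equation with $c(\sigma)=u^*(\sigma-t)$ and $\chi(\infty)=0$. Its outward amplitude is $d(\sigma)=\int_0^\infty\tilde r^*(\sigma')c(\sigma+\sigma')\,d\sigma'$. By Eq. (2), the functional equals $\langle\chi(0),\phi\rangle$, and

$$
f(t)=\|\chi(0)\|^2=\int_0^\infty(|c|^2-|d|^2)\,d\sigma\le\alpha_0 .\tag{B1}
$$

Over the whole time axis this integral equals $J[g]$, by Parseval's theorem. Since $c=0$ for $\sigma<0$,

$$
f(t)=J[g]+\int_t^\infty\Big|\int_0^\infty\tilde r(\sigma+\sigma')u(\sigma')\,d\sigma'\Big|^2d\sigma .\tag{B2}
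$$

Integrating over $t$ gives ${\rm Tr}\,B\Sigma=t_bJ[g]+L$. The last term of Eq. (B2) is the tail of a convergent integral, so $L/t_b\to0$.

For the switching cost, write $G_j=(A-z_j)^{-1}$, $r_j=r(z_j)$ and $s_j=s(z_j)$. Let $\xi_j$ be the decaying exterior solution at energy $z_j$ with $d=1$. Let $\eta_j$ be the one at energy $z_j^*$ with $c=1$. Define

$$
N_{jk}=\frac{i}{z_j-z_k^*}=\int_0^\infty e^{i(z_j-z_k^*)t}dt .
$$

The adjoint $A^\dagger$ has the boundary condition $c=0$. Equation (2) then yields

$$
\langle\xi_k,\xi_j\rangle=N_{jk}(1-r_jr_k^*),\qquad
\|\eta_j\|^2=\|\xi_j\|^2=\frac{1-|r_j|^2}{2y_j},
$$

$$
c(G_j\phi)=i\langle\eta_j,\phi\rangle,\qquad d(G_j^\dagger\phi)=-i\langle\xi_j,\phi\rangle .
$$

Applying Eq. (2) to $G_j^\dagger\phi$ and $G_k^\dagger\phi$ gives

$$
G_j-G_k^\dagger=(z_j-z_k^*)\,G_jG_k^\dagger+i|\xi_j\rangle\langle\xi_k| .\tag{B3}
$$

For an exterior source $\phi$, the exterior part of $(H-z_j)^{-1}\phi$ is $G_j\phi+d\,\xi_j$. Its inward amplitude is $c=i\langle\eta_j,\phi\rangle+r_jd$, and the interior requires $d=s_jc$. Solving for $d$ gives a form of Krein's resolvent formula,

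$$
\Pi_L(H-z_j)^{-1}\Pi_L=G_j+iM_j|\xi_j\rangle\langle\eta_j|,\qquad M_j=\frac{s_j}{1-r_js_j}.\tag{B4}
$$

In partial fractions, $g=\sum_jb_j/(E-z_j)+{\rm c.c.}$, with $b_j=a_j\sum_ka_k^*/(z_j-z_k^*)$. Equations (B3) and (B4) therefore give

$$
\Delta=\sum_{jk}a_ja_k^*N_{jk}|\xi_j\rangle\langle\xi_k|+\Big(i\sum_jb_jM_j|\xi_j\rangle\langle\eta_j|+{\rm H.c.}\Big).
$$

The first sum is a positive operator with trace $\sum_{jk}a_ja_k^*(N_{jk})^2(1-r_jr_k^*)$. The matrix with entries $(N_{jk})^2=\int_0^\infty te^{i(z_j-z_k^*)t}dt$ is positive, so this trace is at most $\alpha_1$. Consequently

$$
{\rm Tr}\,\Delta_++{\rm Tr}\,\Delta_-\le\alpha_1+\sum_jw_j(1-|r_j|^2)|M_j|\le\alpha_1+\sum_jw_j(1+|r_j|).\tag{B5}
$$

It remains to bound $\Delta'$. Let $\Pi_0$ project on the exterior states orthogonal to all $\eta_j$. For such states $G_j\phi$ has $c=d=0$, so $h(H)\phi=h(A)\phi$. Then

$$
g(H)\ge h(H)\Pi_0h(H)^\dagger=h(A)\Pi_0h(A)^\dagger .
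$$

The right side differs from $\Sigma$ by an operator of rank at most $m$. Thus $\Delta'_+$ has rank at most $m$.

Next, write $\Delta'=-\Delta+[\Pi_Lg(H)\Pi_L-g(H)]$. Take a unit vector $\phi$ with $p=\|\Pi_C\phi\|^2$. The operator $\Pi_L|\phi\rangle\langle\phi|\Pi_L-|\phi\rangle\langle\phi|$ has at most one positive eigenvalue,

$$
\tfrac12\big(\sqrt{4p-3p^2}-p\big)\le\tfrac13 .
$$

Since $0\le g(H)\le\max g$, the bracket is bounded above by $\tfrac13\max g$. Tracing over the range of $\Delta'_+$ gives

$$
{\rm Tr}\,\Delta'_+\le{\rm Tr}\,\Delta_-+\tfrac m3\max g .\tag{B6}
$$

Inserting Eqs. (B5) and (B6) in Eq. (11), with $|r_j|\le1$, proves Eq. (7).

*Appendix C: The flat well.—* Here $d(t)=e^{i\varphi}c(t-\tau)$ if the light is off throughout $[t-\tau,t]$, and $d(t)=0$ otherwise. If $t_d\le\tau$, no wave returns. Then $\Lambda=t_pJ[n]\le t_bJ[g]+\alpha_0\tau$, and the claim holds.

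If $t_d>\tau$, the same exterior wave is produced by a lossless delay line followed by an absorbing shutter, closed for a time $t_b+\tau$ in each cycle. We include the delay line in the exterior. Equation (2) still holds, with $c$ now the amplitude reaching the shutter. The preceding proof applies with

$$
r\to re^{iE\tau},\qquad s\to e^{i\varphi},\qquad t_b\to t_b+\tau,\qquad\Pi_C\to0 .
$$

Now $Z=0$ and $\Delta'=-\Delta$. The whole switching cost is therefore bounded by Eq. (B5), in which $|r_j|\le e^{-y_j\tau}$. The flux at the shutter is at most $\alpha_0$ for $t<\tau$, by Eq. (B1). For $t>\tau$ it equals the original $f(t-\tau)$, by Eq. (B2). Its integral is at most $\alpha_0\tau+t_bJ[g]+L$, which proves Eq. (8).

*Appendix D: Envelopes and numerical constants.—* To approximate $n$, choose a continuous, compactly supported function $\omega\ge(1+\epsilon^2)n$ that is close to $(1+\epsilon^2)n$ in $L^1$. Real combinations of simple nonreal poles are uniformly dense among real continuous functions vanishing at infinity. Take one, $\omega_1$, within $\delta$ of $\omega$ and with no pole at $\epsilon=\pm i$. Then $g=(\omega_1+2\delta)/(1+\epsilon^2)$ exceeds $n$, and $\int(g-n)\,dE$ can be made arbitrarily small. Splitting its conjugate zeros and poles gives $g=|h|^2$.

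For Eq. (14), the stationary points of $e^{-\epsilon}/g$ are the roots of

$$
(\epsilon-1)(20\epsilon^3-148\epsilon^2+269\epsilon-59).
$$

On $\epsilon\ge0$ the maxima lie at the endpoint $\epsilon=0$ and at $\epsilon=1$ and $4.64$. Their values are $1$, $0.994$ and $0.968$, so $g\ge n$.

In units of $k_BT$, the poles are $z_1=i/2$ and $z_2=(11+8i)/5$, with $a_1=-a_2$ and $|a_1|^2=37/121$. It follows that

$$
\alpha_0=0.2625,\quad\alpha_1=0.3387,\quad w_1=0.4946,\quad w_2=0.0483,\quad\max g=1.023 .
$$

These values give Eq. (15).

For the van der Waals $s$ wave we use $\mathcal T\simeq1-e^{-4k\bar a}$, where $k=\sqrt{2\mu E}$. This form is correct through second order in $k\bar a$ [1,16]. At $k_T\bar a=0.20$,

$$
\int_0^\infty e^{-\epsilon}\,\mathcal T\,d\epsilon=0.475,\qquad\int_0^\infty g\,\mathcal T\,d\epsilon=0.535 .
$$

Truncation at $U\ge6k_BT$ lowers the first integral by less than $e^{-6}$. For $\epsilon\ge6$ we have $g\le4/\epsilon^4$, so $\int_6^\infty g\,d\epsilon<0.0062$. With $k_BT/2\pi\hbar=10.42$ kHz, Eq. (6) becomes Eq. (16).

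Finally, the threshold law $r\simeq r(0)(1-2k\bar a)$ gives $|\tilde r(t)|\simeq\bar a\sqrt{2\mu/\pi}\;t^{-3/2}$. We use

$$
\int_0^\infty(t+t')^{-3/2}e^{-yt'}dt'\le\min\big(2t^{-1/2},\,t^{-3/2}/y\big)
$$

and the triangle inequality in Eq. (5). To leading order in $k_T\bar a$,

$$
L\le\frac{8\mu\bar a^2}{\pi}\Big(\sum_j|a_j|\,y_j^{-1/2}\Big)^2=1.9\,(k_T\bar a)^2<0.08 .
$$

An error of a few percent in $\mathcal T$ shifts Eq. (17) by about 0.01. To reach the experimental limit, $L$ would have to be nine times this estimate.
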